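\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\define}{\textbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\qf}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk*}{Remark}
\newtheorem*{ex*}{Example}

\begin{document}

\title[Torsion forms over real surfaces]{Torsion quadratic forms over real
surfaces, and a sharp bound for weak isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every torsion quadratic form over the function field of a real
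surface is an orthogonal sum of binary torsion forms, and that a quaternion
algebra over such a field which splits at all orderings is split by the square
root of a sum of squares.  More generally, over a real function field in
$d\geq2$ variables over $\R$, every weakly isotropic form has a weakly isotropic
subform of dimension at most $d$.  A calculation with Stiefel--Whitney classes
shows that this bound is attained, over every such field, whenever $d$ is a
power of two.

An appendix contains the polynomial identities used in that calculation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A classical question about quadratic forms of finite order in the Witt group is
whether they can all be assembled from the obvious ones.  Over a real field $K$,
the obvious ones are the binary forms $\qf{a,-as}$, with $s$ a nonzero sum of
squares.  Pfister showed that every torsion form is Witt equivalent to an
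orthogonal sum of these \cite{Pf}.  For function fields of real curves, a theorem
of Witt allows one to replace ``Witt equivalent'' by ``isometric'' \cite{W}, but
Arason and Pfister found that this is not possible over all fields \cite{AP}.

Our purpose is to answer the question for function fields of real surfaces, and
to prove a corresponding bound in every dimension.  The natural setting is that
of weak isotropy.  A (nondegenerate) form $\phi$ is \define{weakly isotropic} if
there is a relation
\[
  \phi(v_1)+\cdots+\phi(v_m)=0,
\]
with $m\geq1$ and all the vectors $v_j$ nonzero.  It is \define{minimal} if no
proper subform is weakly isotropic.  Following Becher \cite{B}, we write $w(K)$
for the supremum of the dimensions of the minimal weakly isotropic forms over
$K$.  For a real field one has $w(K)\geq2$, and when equality holds, torsion forms
decompose into binary torsion forms.

By a \define{real function field} in $d$ variables we mean a finitely generated
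extension of $\R$, of transcendence degree $d$, in which $-1$ is not a sum of
squares.

\begin{thm*}
Let $K$ be a real function field in $d\geq2$ variables.
\begin{enumerate}
\item[(A)] If $d=2$, every torsion form over $K$ is an orthogonal sum of binary
torsion forms.

\item[(B)] For all $d$, we have $w(K)\leq d$.

\item[(C)] For all $d$, we have $w(K)\geq 2^{\lfloor\log_2d\rfloor}$.  In
particular, $w(K)=d$ when $d$ is a power of two.
\end{enumerate}
\end{thm*}

Parts (A) and (B) are proved in \S\ref{s.upper}, and (C) in \S\ref{s.lower}.  As
far as we know, (A) was open even for $K=\R(x,y)$.  The case $d=2$ also has a
geometric meaning: if the general real fibers of a conic bundle over a real
surface all have real points, then there is a rational bisection which meets them
in pairs of real points.  When $d$ is not a power of two, our bounds give
$d/2<w(K)\leq d$, and we do not determine the exact value.

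Both bounds come from one picture.  A weakly isotropic form can be spread out to
a traceless diagonal form on a sum of Euclidean line bundles
$L_1\oplus\cdots\oplus L_n$, and we look for a hyperplane on which it stays
indefinite.  There is a constraint only where one diagonal entry has a sign of
its own, and there the normal to the hyperplane must keep away from the
corresponding $L_i$.  For $n>d$, general sections of the $L_k$ provide such a
normal outside a finite set.  The main point is to deal with this set.  At some
of its points we blow up.  At the others we give up indefiniteness, and instead
make the normal isotropic to high order, which turns out to be just as good.  For
$n\leq d$, the constraints force $n$ products of Stiefel--Whitney classes to
vanish, and in suitable examples a combination of these products is the class of
a point.

We will use four standard facts.  Write $K=\R(X)$, with $X$ smooth and projective.
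Then $X(\R)$ is a nonempty compact manifold of dimension $d$, in which the real
points of any nonempty Zariski open set are dense.  It lies in an affine open set
$U\subset X$, namely the complement of a quadric without real points.  Let
$\RR\subset K$ be the ring of functions which are regular at all real points.

\begin{enumerate}[(a)]
\item\label{f.resolve} Finitely many rational maps from $X$ to projective
varieties become morphisms on some smooth projective model dominating $X$.

\item\label{f.artin} An element of $K$ which is nonnegative at the real points of
a nonempty Zariski open set is a sum of squares.

\item\label{f.approx} Every continuous function on $X(\R)$ is a uniform limit of
elements of $\RR$.  Jets of finite order at finitely many real points can be
interpolated by an element of $\RR$.

\item\label{f.sw} If a sum of real line bundles has a nowhere vanishing section,
then the product of their first Stiefel--Whitney classes is zero.
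\end{enumerate}
(Fact \eqref{f.resolve} is Hironaka's theorem \cite{H}, and \eqref{f.artin} is
Artin's; see \cite[\S6.1]{BCR}.  For \eqref{f.approx}, apply the
Stone--Weierstrass theorem and the Chinese remainder theorem to $\R[U]$.  For
\eqref{f.sw}, see \cite[\S4]{MS}.)  Our reference for the elementary theory of
quadratic forms is \cite{L}.

We end with some comments on earlier work.  Whether a given form is weakly
isotropic is decided by the local-global principle of Br\"ocker and Prestel
\cite{Br,Pr}.  The question of finding small weakly isotropic subforms was studied
by Becher \cite{B}, and has recently been taken up again by Archita and Becher
\cite{AB}.  They observe that no field with $w(K)>3$ was known, and ask whether
one exists \cite[Question~2.11]{AB}.  By the theorem, $\R(x,y,z,t)$ is an example.
In fact, we will see that minimal weakly isotropic forms occur in every dimension
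$n\geq2$.

The idea of attaching a real line bundle to a sum of squares, and of using
characteristic classes which survive on all birational models, is familiar from
the work of Swan and Kucharz on generators of invertible ideals \cite{S,K}.  The
polynomial identity behind (C) is classical, and is part of the theory of
Dickson's invariants \cite{D}.  For real surfaces, Benoist has solved the
period-index problem by Hodge-theoretic methods \cite{Be}.  The proof of our
theorem is independent of his results, but the two combine to give a description
of $2$-torsion Brauer classes, recorded at the end of \S\ref{s.upper}.

\section{Traceless forms}\label{s.traceless}

A \define{traceless presentation} of a form over $K$ is an expression
\begin{equation}\label{e.traceless}
  \phi=\qf{b_1s_1,\ldots,b_ns_n},\qquad b_1+\cdots+b_n=0,
\end{equation}
where each $b_k$ is nonzero and each $s_k$ is a nonzero sum of squares.  Such a
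form is weakly isotropic, because $\sum (b_ks_k)\,s_k^{-1}=0$ and each $s_k^{-1}$
is a sum of squares.

\subsection{The geometric setup}\label{ss.setup}

Suppose $s=f_1^2+\cdots+f_m^2$ is nonzero, and $(f_1:\cdots:f_m)$ is a morphism on
$X$.  The pullback $L$ of $\OO(-1)\subset\OO^m$ inherits a quadratic form
$|\cdot|^2$ from the standard one on $\OO^m$.  This form is positive definite at
real points, and takes the value $s$ on the rational section $(f_1,\ldots,f_m)$.

Given \eqref{e.traceless}, use \eqref{f.resolve} to choose $X$ so that each $s_k$
comes from a line bundle $L_k$ in this way, and so that $(b_1:\cdots:b_n)$ is a
morphism.  Set
\[
  E=L_1\oplus\cdots\oplus L_n,\qquad g(y)=\sum_k|y_k|^2 .
\]
The generic fiber of $E$ is the space on which $\phi$ is defined, and
\[
  \phi(y)=\sum_k b_k\,|y_k|^2 .
\]

Near any point of $X$, we can multiply all the $b_k$ by one element of $K^\times$
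so that they become regular, with no common zero.  In local arguments we always do
so, and rescale $\phi$ accordingly; nothing will depend on the choice.  Thus each
real point $x$ gives a nonzero form $\phi_x$ on the Euclidean space $E_x$.  It has
trace zero, and it may be degenerate.  A real form is \define{indefinite} if it
takes both positive and negative values.  Orthogonal complements will always be
taken with respect to $g$.

\subsection{Hyperplanes in a fiber}

Let $b_1,\ldots,b_n$ be real numbers with sum zero, not all zero.  Call an index
$i$ \define{lone} if the numbers $b_k$, for $k\neq i$, are all $\geq0$ or all
$\leq0$.  Equivalently, $b_i$ is the only positive entry or the only negative
entry.  If two indices $i$ and $j$ are both lone, then $b_i=-b_j\neq0$ and all
other $b_k$ vanish.  In particular, there are at most two lone indices.

\begin{lem}\label{l.fiber}
Let $\nu\in\R^n$ be nonzero.  The form $\sum b_ky_k^2$ is indefinite on
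$\nu^\perp$ if and only if
\begin{equation}\label{e.ineq}
  \frac{\nu_i^2}{|b_i|}<\sum_{k\neq i}\frac{\nu_k^2}{|b_k|}
\end{equation}
for every lone index $i$.  Here a term with $b_k=0$ is read as $0$ if $\nu_k=0$,
and as $+\infty$ otherwise.
\end{lem}

\begin{proof}
We determine when the form takes a positive value on $\nu^\perp$; negative values
are treated symmetrically.  If at least two of the $b_k$ are positive, it does so
because $\nu^\perp$ meets a positive definite plane.

Otherwise there is a single positive entry $b_i$, and $i$ is lone.  A positive
value occurs if and only if there are numbers $y_k$, for $k\neq i$, with
\[
  \sum_{k\neq i}\nu_ky_k=-\nu_i\qquad\text{and}\qquad
  \sum_{k\neq i}|b_k|\,y_k^2<b_i .
\]
Let $C$ be the right-hand side of \eqref{e.ineq}.  If $C=0$, the equation has no
solution, since $\nu\neq0$.  If $C>0$, the minimum of the second sum over all
solutions is $\nu_i^2/C$; this is clear for $C=\infty$, and is the Cauchy--Schwarz
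inequality otherwise.  In each case the condition is \eqref{e.ineq}.
\end{proof}

In particular, the form is indefinite on $\nu^\perp$ whenever $\nu\neq0$ and
$\nu_i=0$ for all lone $i$.

\subsection{Patching}

Let $W\subseteq E$ be a subbundle of positive rank, defined on a Zariski
neighborhood of $X(\R)$.  At a real point $x$, choose a local frame of $W$, and let
$\Phi$ and $G$ be the Gram matrices of $\phi$ and $g$ in this frame.  Write $\m_x$
for the maximal ideal of $\OO_{X,x}$, and $I_x$ for the ideal generated by the
entries of $\Phi$.  Let $\tau=\operatorname{tr}(G^{-1}\Phi)\in\OO_{X,x}$ be the
trace of $\phi$ on $W$.

\begin{lem}\label{l.patch}
Suppose that at each $x\in X(\R)$, at least one of the following holds:
\begin{enumerate}[(i)]
\item the form $\phi_x$ is indefinite on $W_x$;
\item the trace $\tau$ lies in $\m_xI_x$.
\end{enumerate}
Then there are nonzero vectors $v_1,\ldots,v_m$ in the generic fiber of $W$, with
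$m\geq1$, such that $\sum\phi(v_j)=0$.
\end{lem}

\begin{proof}
A rational section $P$ of $\Sym^2W$ is given in a frame by a symmetric matrix.
Call $P$ a \emph{solution} if $\operatorname{tr}(P\Phi)=0$.  This does not depend
on the frame or on the scaling of $\phi$, and the solutions form a vector space
over $K$.

For each real point $x$, there is a solution which is regular and positive
definite at $x$.  In case (i), choose a positive definite real matrix $P_0$ with
$\operatorname{tr}(P_0\Phi(x))=0$, and note that $I_x$ is the unit ideal.  In case
(ii), take $P_0=G^{-1}$.  In both cases $\operatorname{tr}(P_0\Phi)$ lies in
$\m_xI_x$, so it equals $\operatorname{tr}(P_1\Phi)$ for some symmetric matrix
$P_1$ with entries in $\m_x$.  Then $P_0-P_1$ is the required solution.  After
multiplying it by a large even power of a function in $\R[U]$ which vanishes on
its poles but not at $x$, we may assume it is regular on all of $X(\R)$.

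By compactness, there are finitely many solutions $P^{(l)}$, regular on $X(\R)$,
such that the open sets where they are positive definite cover $X(\R)$.  If
$\{\chi_l\}$ is a partition of unity subordinate to this cover, then
$\sum\chi_lP^{(l)}$ is positive definite everywhere.  By \eqref{f.approx}, the same
is true of $P=\sum f_lP^{(l)}$ for suitable $f_l\in\RR$, and this $P$ is a solution.

Diagonalize it over $K$, writing $P=\sum c_j\,u_j\otimes u_j$ for a basis $u_j$ of
the generic fiber of $W$.  Then $\sum c_j\,\phi(u_j)=0$.  Each $c_j$ is positive at
the real points where the $u_j$ form a frame, so by \eqref{f.artin} it is a sum of
squares of nonzero elements $c_{jl}$.  The vectors $c_{jl}u_j$ give the desired
relation.
\end{proof}

\section{The upper bound: finding a hyperplane}\label{s.upper}

\begin{thm}\label{t.upper}
Let $K$ be a real function field in $d\geq2$ variables.  Every weakly isotropic
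form over $K$ of dimension $n>d$ has a proper weakly isotropic subform.
\end{thm}

Until \S\ref{ss.general}, we assume $\phi$ has a traceless presentation, and keep
the notation of \S\ref{ss.setup}.  We will construct a subbundle of rank $n-1$
satisfying the hypothesis of Lemma~\ref{l.patch}, possibly on a blowup of $X$.
Note that $n\geq3$.

Let $D\subset X$ be the divisor where at least one of the $b_k$ vanishes.  On the
affine set $U$, each $L_k$ is generated by a finite-dimensional space of sections.
Choose general sections $\sigma_k$ from these spaces.  By Bertini's theorem, for
any $r$ of them, the common zero scheme is empty or smooth of codimension $r$, and
it meets $D$ in dimension at most $d-1-r$.

Call a point $x\in X(\R)$ \define{special} if $\sigma_k(x)=0$ for every index $k$
which is not lone at $x$.  At least $n-2$ of the sections vanish at such a point.
No $d+1$ of them have a common zero, and no $d$ of them have a common zero on $D$.
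Since a point with two lone indices lies on $D$, special points can occur only for
$n=d+1$, and they are of two kinds.

\begin{enumerate}[(I)]
\item There is exactly one lone index $i$.  The $d$ sections $\sigma_k$, for
$k\neq i$, generate $\m_x$.  Furthermore, $x$ is not on $D$, so $i$ is the only lone
index throughout a neighborhood of $x$.

\item There are two lone indices $i$ and $j$.  Then $x$ lies on $D$, so
$\sigma_i(x)$ and $\sigma_j(x)$ are nonzero.  The ideal
\[
  J_x=(\sigma_k,\,b_k\;:\;k\neq i,j)\subset\OO_{X,x}
\]
has $x$ as an isolated zero, so it contains a power of $\m_x$.
\end{enumerate}
The set $S$ of special points is finite.  Fix $e\geq1$ so that
$\m_x^e\subseteq J_x$ for all points of type II.

The normal to our hyperplane will have the form
\[
  \nu=(\psi_1\sigma_1,\ldots,\psi_n\sigma_n).
\]
Say that $\psi\in\R^n$ is \define{admissible} at $x\in X(\R)$ if the vector
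$\nu\in E_x$ given by this formula is nonzero, and $\phi_x$ is indefinite on
$\nu^\perp$.  This is an open condition on the pair $(x,\psi)$.

There are four steps.

\subsection{Basic case}\label{ss.basic}

The set of real points where a given index $k$ is lone is closed.  Let
$\delta_k\geq0$ be a continuous function on $X(\R)$ which vanishes exactly on this
set.  At a point which is not special, the vector $(\delta_k\sigma_k)$ is nonzero,
and its lone components are zero.  By Lemma~\ref{l.fiber},
\begin{equation}\label{e.delta}
  \delta=(\delta_1,\ldots,\delta_n)\ \text{ is admissible on }X(\R)\setminus S.
\end{equation}

Suppose $S$ is empty.  By compactness and \eqref{f.approx}, some $\psi\in\RR^n$ is
admissible everywhere, and $W=\nu^\perp$ satisfies condition (i) of
Lemma~\ref{l.patch} at all real points.  From now on we assume $S$ is nonempty.

\subsection{Local case}\label{ss.local}

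Using \eqref{f.approx}, choose $\psi^0\in\RR^n$ with the following behavior at each
$x\in S$.
\begin{itemize}
\item In type I, we have $\psi^0_i\in\m_x^2$, and $\psi_k^0(x)>0$ for $k\neq i$.
\item In type II, we have $\psi_k^0(x)>0$ for all $k$, and
\begin{equation}\label{e.jet}
  \sum_k b_k\,(\psi^0_k)^2\,|\sigma_k|^2\in\m_x^{e+1}.
\end{equation}
\end{itemize}
To achieve \eqref{e.jet}, prescribe the constant jet $1$ for $k\neq i$, and for
$\psi_i^0$ take the $e$-jet of the positive square root of
\begin{equation}\label{e.root}
  -\frac{\sum_{k\neq i}b_k|\sigma_k|^2}{b_i|\sigma_i|^2}.
\end{equation}
This makes sense, because the value of \eqref{e.root} at $x$ is
$|\sigma_j(x)|^2/|\sigma_i(x)|^2$, which is positive.

Let $h$ be the sum of the squares of a set of generators for the $(e+1)$st power of
the ideal of $S$ in $\R[U]$.  It is positive on $X(\R)\setminus S$, and lies in
$\m_x^{e+1}$ for each $x\in S$.  The conditions imposed on $\psi^0$ therefore hold
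for every $\psi$ in $\psi^0+h\RR^n$.

\begin{lem}\label{l.jet}
Let $\psi\in\psi^0+h\RR^n$, and let $x$ be a special point of type II.  Then
$W=\nu^\perp$ is a subbundle near $x$, and we have
\[
  \m_x^e\subseteq I_x\qquad\text{and}\qquad\tau\in\m_x^{e+1}.
\]
In particular, condition \textup{(ii)} of Lemma~\ref{l.patch} holds at $x$.
\end{lem}

\begin{proof}
The components $\nu_i$ and $\nu_j$ are nonzero at $x$, so $W$ is a subbundle and
$g(\nu)$ is a unit.  Since $\phi$ has trace zero on $E$, its trace on $W$ is
$\tau=-\phi(\nu)/g(\nu)$.  This lies in $\m_x^{e+1}$, by \eqref{e.jet}.

Choose local generators $\epsilon_k$ of $L_k$, and let $g_k=|\epsilon_k|^2$; these
are units.  Write $\nu=\sum z_k\epsilon_k$.  A frame of $W$ is given by
\begin{equation}\label{e.frame}
  u_k=\epsilon_k-\mu_k\epsilon_i\quad(k\neq i),\qquad\text{where }
  \mu_k=\frac{g_kz_k}{g_iz_i}.
\end{equation}
Here $\mu_j$ is a unit.  For $k\neq i,j$, the function $\mu_k$ generates the same
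ideal as $\sigma_k$, because $\psi_k$ is a unit.  Among the entries of the Gram
matrix are
\[
  \Phi_{jk}=b_ig_i\,\mu_j\mu_k\qquad\text{and}\qquad
  \Phi_{kk}=b_kg_k+b_ig_i\,\mu_k^2 ,
\]
for $k\neq i,j$.  Since $b_i$ is a unit, the first shows that $I_x$ contains
$\mu_k$, and the second then shows that it contains $b_k$.  So
$I_x\supseteq J_x\supseteq\m_x^e$.
\end{proof}

We also need control of nearby points, on a neighborhood that does not depend on
$\psi$.

\begin{lem}\label{l.uniform}
There is an open neighborhood $N$ of $S$ in $X(\R)$ with the following property.
If $y\in N\setminus S$, and $\psi\in\R^n$ satisfies $|\psi_k-\psi_k^0(y)|\leq h(y)$
for all $k$, then $\psi$ is admissible at $y$.
\end{lem}

\begin{proof}
Fix $x\in S$, and let $r$ be the distance from $y$ to $x$ in a system of local
parameters, so that $h(y)=O(r^{e+1})$.  The constants below are positive, and
independent of $y$ and $\psi$.

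In type I, we have $|\nu_i|=O(r^2)$, while $\sum_{k\neq i}|\nu_k|^2\geq c\,r^2$.
All the $b_k$ are units at $x$, so \eqref{e.ineq} holds for small $r>0$.

In type II, use the frame \eqref{e.frame} for $\nu^\perp$.  The matrices $\Phi$ and
$G$, and the trace $\tau$, are then smooth functions of $(y,\psi)$ near
$(x,\psi^0(x))$.  Apply Lemma~\ref{l.jet} to $\psi^0$.  Every monomial of degree $e$
in the local parameters is a combination of the entries of $\Phi$, with
coefficients regular at $x$.  Hence
\[
  \|\Phi\|\geq c\,r^e\qquad\text{and}\qquad|\tau|\leq C\,r^{e+1}
\]
when $\psi=\psi^0(y)$ and $r$ is small.  A change of size $O(r^{e+1})$ in $\psi$
preserves these estimates, with different constants.  On the other hand, $G$ stays
near a fixed positive definite matrix, so a semidefinite $\Phi$ would satisfy
$|\tau|\geq c'\|\Phi\|$.  It follows that $\Phi$ is indefinite for small $r>0$.
\end{proof}

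\subsection{Main case}

We now join $\psi^0$ to $\delta$.  Shrink $N$ so that
\begin{equation}\label{e.signs}
  \delta_k\,\psi_k^0\geq0\quad\text{on }N,\text{ for all }k.
\end{equation}
This is possible because $\psi_k^0$ is positive at each special point, except when
$k$ is the lone index of a point of type I, and in that case $\delta_k$ vanishes
near the point.  Choose a continuous function $\theta\colon X(\R)\to[0,1]$ which is
supported in $N$, and equal to $1$ on an open neighborhood $N'$ of $S$.  Set
\[
  \chi=\theta\,\psi^0+(1-\theta)\,\delta .
\]

We claim that $\chi$ is admissible at every $y\notin S$.  If $\theta(y)=0$, this is
\eqref{e.delta}.  If $\theta(y)>0$, then $\theta\psi^0$ is admissible at $y$, by
Lemma~\ref{l.uniform}.  By \eqref{e.signs}, we have
\[
  |\chi_k(y)|\geq|\theta(y)\,\psi_k^0(y)|\quad\text{for all }k,
\]
and equality holds when $k$ is lone at $y$, since then $\delta_k(y)=0$.  Passing
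from $\theta\psi^0$ to $\chi$ therefore keeps $\nu$ nonzero, leaves the left-hand
side of \eqref{e.ineq} unchanged, and does not decrease the right-hand side.  The
claim follows from Lemma~\ref{l.fiber}.

The function $(\chi-\psi^0)/h$ vanishes on $N'\setminus S$, so it extends
continuously to $X(\R)$.  By \eqref{f.approx}, we can approximate each of its
components to within $\varepsilon\leq1$ by those of some $f\in\RR^n$.  Set
\[
  \psi=\psi^0+hf .
\]
On $N'$ we have $|f_k|\leq1$, so $\psi$ is admissible on $N'\setminus S$, by
Lemma~\ref{l.uniform}.  On the compact set $X(\R)\setminus N'$, we have
$|\psi_k-\chi_k|\leq\varepsilon\max h$, so $\psi$ is admissible there too, once
$\varepsilon$ is small enough.

Thus $\nu=(\psi_k\sigma_k)$ is an algebraic section of $E$ near $X(\R)$, whose only
real zeros are the points of type I.  The bundle $W=\nu^\perp$ satisfies condition
(i) of Lemma~\ref{l.patch} away from $S$.  By Lemma~\ref{l.jet}, it satisfies
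condition (ii) at the points of type II.

Finally, let $X'\to X$ be the blowup at the points of type I, and pull back $E$ and
$\phi$.  At such a point $x$, the components of $\nu$ generate $\m_x$, and $\nu_i$
vanishes to order at least two.  Dividing $\nu$ by a local equation of the
exceptional divisor gives a nowhere vanishing local section, whose $i$th component
is zero along that divisor.  So $W$ extends to a subbundle on a Zariski neighborhood
of $X'(\R)$.  By Lemma~\ref{l.fiber}, condition (i) holds at all real points over
$x$.  The hypothesis of Lemma~\ref{l.patch} is now satisfied on $X'$.

\subsection{General case}\label{ss.general}

Let $\phi=\qf{a_1,\ldots,a_n}$ be any weakly isotropic form with $n>d$.  If it is
isotropic, it contains a hyperbolic plane, which is a proper subform because
$n\geq3$.  So assume $\phi$ is anisotropic.

Weak isotropy gives a relation $\sum a_ks_k=0$, where the $s_k$ are sums of squares,
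not all zero.  If some $s_k$ vanishes, omitting the entry $a_k$ leaves a weakly
isotropic subform.  Otherwise set $b_k=a_ks_k$.  Then
\[
  \phi\cong\qf{a_1s_1^2,\ldots,a_ns_n^2}=\qf{b_1s_1,\ldots,b_ns_n}
\]
is a traceless presentation.  By the previous steps and Lemma~\ref{l.patch}, there
is a hyperplane containing nonzero vectors $v_j$ with $\sum\phi(v_j)=0$.  The
restriction of $\phi$ to this hyperplane is anisotropic, hence nondegenerate, so it
is a weakly isotropic subform.  This proves Theorem~\ref{t.upper}, and with it
part (B). \qed

\bigskip

For surfaces, we obtain part (A) and a little more.

\begin{cor*}
Let $K$ be a real function field in two variables.
\begin{enumerate}[(i)]
\item Every form over $K$ is isometric to
\[
  \phi_0\perp\qf{a_1,-a_1s_1}\perp\cdots\perp\qf{a_r,-a_rs_r},
\]
where the $s_j$ are sums of squares and $\phi_0$ is not weakly isotropic.  The form
is torsion if and only if $\dim\phi_0=0$.

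\item A quaternion algebra over $K$ which splits over every real closure of $K$ is
isomorphic to $(s,a)_K$, with $s$ a sum of squares.

\item Every element of order two in $\Br(K)$ which vanishes over all real closures
of $K$ is the class of such an algebra $(s,a)_K$.
\end{enumerate}
\end{cor*}

\begin{proof}
By Theorem~\ref{t.upper}, a weakly isotropic form has a weakly isotropic subform of
dimension at most two.  Since $K$ is real, this subform has the shape $\qf{a,-as}$,
with $s$ a sum of squares.  Splitting off such forms one at a time gives the
decomposition in (i).  The binary summands are torsion, so the whole form is torsion
exactly when $\phi_0$ is.  A torsion form of positive dimension is weakly isotropic,
which proves (i).

In (ii), the norm form has signature zero at all orderings.  By Pfister's
local-global principle \cite{Pf}, some multiple of it is hyperbolic.  The same
multiple of the norm form on pure quaternions is a subform of more than half the
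dimension, so it is isotropic.  By (i), the pure norm form is therefore
$\qf{a,-as,c}$ for some sum of squares $s$.  Its determinant is a square, so we may
take $c=-s$.  Thus there is a pure quaternion with square $s$, as required.

For (iii), we use Benoist's theorem \cite{Be}: if $V$ is a smooth integral surface
over $\R$, and $\alpha\in\Br(V)$ vanishes at every point of $V(\R)$, then the index
of $\alpha$ over $\R(V)$ equals its period.  Our class is defined on some open set
$V\subset X$.  It vanishes on $V(\R)$, since every real point of $V$ is the center
of an ordering of $K$.  So it is the class of a quaternion algebra, and (ii) applies.
\end{proof}

\begin{rmk*}
For $d=2$ and $n=3$, the points of type II lie on a real curve over which the conic
$\phi=0$ degenerates to a pair of real lines.  At the nearby points of this curve,
the line $\PP(W)$ crosses the two components at distinct points.  At a point of
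type II, the form $\phi_x$ vanishes on $W_x$, so $\PP(W)$ becomes one of the
components.  Choosing a component amounts to choosing a square root of
\eqref{e.root}.
\end{rmk*}

\section{The lower bound: Stiefel--Whitney classes}\label{s.lower}

\begin{thm}\label{t.lower}
Let $K$ be a real function field in $d$ variables, and let $n\geq2$.  Suppose that
either
\begin{enumerate}[(i)]
\item $n$ is a power of two and $d\geq n$, or
\item $d>\binom n2$.
\end{enumerate}
Then there is a minimal weakly isotropic form of dimension $n$ over $K$.
\end{thm}

The construction starts from a product of projective spaces
\[
  Y=\PP^{m_1}\times\cdots\times\PP^{m_r},\qquad m_1+\cdots+m_r=d-1 .
\]
With coefficients in $\F_2$, we have
\[
  H^*(Y(\R))=\F_2[\eta_1,\ldots,\eta_r]/(\eta_1^{m_1+1},\ldots,\eta_r^{m_r+1}),
\]
and the class of a point is $[\mathrm{pt}]=\prod\eta_j^{m_j}$.  We need classes
$v_1,\ldots,v_n$ of degree one, and $c_1,\ldots,c_n$ of degree $d-n$, such that
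\begin{equation}\label{e.identity}
  \sum_{i=1}^n c_i\prod_{k\neq i}(T+v_k)=[\mathrm{pt}]
\end{equation}
in the polynomial ring $H^*(Y(\R))[T]$.  Appendix~\ref{s.A} provides these when $d$
has the least value allowed by (i) or (ii).  For larger $d$, add one more projective
space to $Y$, and multiply each $c_i$ by its point class.

Let $u_1,\ldots,u_{d-1}$ be affine coordinates on $Y$, grouped according to the
factors.  Let $q_j$ be $1$ plus the sum of the squares of the coordinates on the
$j$th factor.  As in \S\ref{ss.setup}, it corresponds to the tautological line bundle
on that factor.  Write each $v_k$ as a sum of distinct classes $\eta_j$.  Let $s_k$
be the product of the corresponding $q_j$, and let $L_k$ be the tensor product of the
corresponding tautological bundles, with the product metric.  Then $w_1(L_k)=v_k$,
and $L_k$ has a rational section whose squared length is $s_k$.

Fix an open interval $J=(-\varepsilon,\varepsilon)$, and distinct points
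$t_1,\ldots,t_n$ in it.  Set
\[
  b_k(t)=1-n\prod_{l\neq k}\frac{t-t_l}{t_k-t_l}.
\]
By Lagrange interpolation, these polynomials sum to zero.  We have $b_i(t_i)=1-n$,
and $b_k(t_i)=1$ for $k\neq i$.  Our form is
\begin{equation}\label{e.example}
  \phi=\qf{b_1(t)\,s_1,\ldots,b_n(t)\,s_n},
\end{equation}
over the field $K_0=\R(u_1,\ldots,u_{d-1},t)$.  This is a traceless presentation, so
$\phi$ is weakly isotropic.

\subsection{Basic case}

We begin with a topological statement.

\begin{lem}\label{l.top}
Let $M$ be a smooth $d$-manifold, and let $(p,t)\colon M\to Y(\R)\times J$ be a
proper smooth map whose degree modulo two is nonzero.  Let $\Lambda$ be a line
subbundle of $p^*(L_1\oplus\cdots\oplus L_n)$.  Then there is an index $i$ such that,
for every regular value $a\in J$ of $t$, the fiber $M_a=t^{-1}(a)$ contains a point
where $\Lambda=p^*L_i$.
\end{lem}

\begin{proof}
The regular fibers are closed manifolds of dimension $d-1$.  Any two of them bound a
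compact region of $M$, so they have the same class $[M_a]$ in $H_{d-1}(M;\F_2)$.  The
hypothesis on the degree says that $p^*[\mathrm{pt}]$ takes the value $1$ on this
class.

Let $\lambda=w_1(\Lambda)$.  Substituting $\lambda$ for $T$ in \eqref{e.identity},
and evaluating on $[M_a]$, we find an index $i$ such that
\[
  \Big\langle\, p^*c_i\cdot\prod_{k\neq i}(\lambda+p^*v_k),\ [M_a]\,\Big\rangle=1 .
\]
By \eqref{f.sw}, every section of $\bigoplus_{k\neq i}\Lambda^*\otimes p^*L_k$
vanishes somewhere on $M_a$.  Apply this to the projection
$\Lambda\to\bigoplus_{k\neq i}p^*L_k$.
\end{proof}

\subsection{Main case}\label{ss.rational}

Assume $K=K_0$, and suppose that \eqref{e.example} has a proper weakly isotropic
subform.  Its underlying space lies in a hyperplane $\nu^\perp$, for some nonzero
rational section $\nu$ of $E=\bigoplus L_k$.  By \eqref{f.resolve}, there is a smooth
projective model $Z$ of $K$, with a morphism to $Y\times\PP^1$, on which the line
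spanned by $\nu$ extends to a line subbundle $\Lambda$ of the pullback of $E$.  Let
$M\subset Z(\R)$ be the inverse image of $Y(\R)\times J$.  The map
$M\to Y(\R)\times J$ is proper, and a general point has exactly one preimage.  Let
$i$ be the index given by Lemma~\ref{l.top}.

A weakly isotropic form is indefinite at all real points of some nonempty Zariski
open set.  (Diagonalize it, and evaluate a relation $\sum a_l\,s'_l=0$ at points
where the $a_l$, and those sums of squares $s'_l$ which are not zero, are all units.)
Therefore $\phi_z$ is indefinite on $\Lambda_z^\perp$ for $z$ in a dense subset of
$M$.

Let $J_i\subset J$ be an open interval around $t_i$ on which no $b_k$ vanishes, so
that $i$ is lone throughout $J_i$.  For a local generator $\nu'$ of $\Lambda$,
Lemma~\ref{l.fiber} gives
\[
  \frac{|\nu'_i|^2}{|b_i|}\leq\sum_{k\neq i}\frac{|\nu'_k|^2}{|b_k|}
\]
at a dense set of points of $M$ over $J_i$, and hence at all of them.  So $\Lambda$
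is nowhere equal to $p^*L_i$ over $J_i$.  By Sard's theorem, $J_i$ contains a regular
value of $t$, and this contradicts the choice of $i$.

\subsection{General case}

For an arbitrary $K=\R(X)$, we embed $K_0$ in $K$ so that the same argument takes
place over a small ball in $X(\R)$.  Choose local parameters
$\xi=(\xi_1,\ldots,\xi_d)$ at a real point of $X$.  For $\varepsilon$ small, they map
an open neighborhood $\Omega\subset X(\R)$ diffeomorphically onto the ball
$|\xi|<2\varepsilon$.  Use this $\varepsilon$ to define $J$ and $\phi$, and set
\[
  u_l=\frac{\xi_l}{\xi_d}\quad(l<d),\qquad t=\frac{|\xi|^2}{\xi_d}.
\]
These formulas are inverted by
\begin{equation}\label{e.inverse}
  \xi=\frac{t}{1+|u|^2}\,(u_1,\ldots,u_{d-1},1).
\end{equation}
So $K_0$ is identified with the subfield $\R(\xi)$ of $K$, and we have
$|\xi|\leq|t|$.

Suppose $\phi$ has a proper weakly isotropic subform over $K$.  Choose $Z$ and
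$\Lambda$ as before, now requiring also a birational morphism $\pi\colon Z\to X$.
Set
\[
  M=\{\,z\in Z(\R)\;:\;t(z)\in J\ \text{ and }\ \pi(z)\in\Omega\,\}.
\]
This is open in $Z(\R)$.  The inequality $|\xi|\leq|t|$ holds on a dense subset of
$M$, hence on all of it.  In the definition of $M$, we may therefore replace $\Omega$
by its compact subset $|\xi|\leq\varepsilon$.  This shows that
$M\to Y(\R)\times J$ is proper.

By \eqref{e.inverse}, a general point of $Y(\R)\times J$ determines a unique point of
$\Omega$.  Since $\pi$ is birational, and proper subvarieties of $Z$ do not dominate
$Y\times\PP^1$, it has exactly one preimage in $M$.  So Lemma~\ref{l.top} applies,
and the rest of \S\ref{ss.rational} goes through unchanged.  This proves
Theorem~\ref{t.lower}, and with it part (C). \qed

\begin{ex*}
Take $n=d=4$ and $Y=\PP^1\times\PP^2$.  Set $q_1=1+x^2$ and $q_2=1+y^2+z^2$.  For any
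four distinct real numbers $t_k$, the form
\[
  \qf{\,b_1(t),\ b_2(t)\,q_1,\ b_3(t)\,q_2,\ b_4(t)\,q_1q_2\,}
\]
is minimal weakly isotropic over $\R(x,y,z,t)$.  The obstruction is the nonzero class
$\eta_1\eta_2(\eta_1+\eta_2)$ on $\R\PP^1\times\R\PP^2$.  By Theorem~\ref{t.upper},
this field has no minimal weakly isotropic form of larger dimension.
\end{ex*}

\appendix
\section{Two polynomial identities}\label{s.A}

We give two solutions of \eqref{e.identity}.  Both use the following observation.

Suppose $Q_j\in\F_2[\eta_1,\ldots,\eta_j]$ is homogeneous of degree $m_j$, and
contains the monomial $\eta_j^{m_j}$, for $1\leq j\leq r$.  Then
\begin{equation}\label{e.point}
  Q_1\cdots Q_r=[\mathrm{pt}]\quad\text{in }H^*(Y(\R)).
\end{equation}
Indeed, by induction $Q_1\cdots Q_{j-1}$ equals
$\eta_1^{m_1}\cdots\eta_{j-1}^{m_{j-1}}$.  This class is annihilated by
$\eta_1,\ldots,\eta_{j-1}$, so only the term $\eta_j^{m_j}$ of $Q_j$ contributes to
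the next product.

\subsection{Additive polynomials}

\begin{prop*}
Let $n=d=2^r$, and $m_j=2^{j-1}$ for $1\leq j\leq r$.  Then \eqref{e.identity} holds
with all $c_i=1$, when $v_1,\ldots,v_n$ are all the linear combinations of
$\eta_1,\ldots,\eta_r$.
\end{prop*}

\begin{proof}
Work in $\F_2[\eta_1,\ldots,\eta_r][T]$.  Let $P_j(T)$ be the product of $T+v$ over
all $v$ in the span of $\eta_1,\ldots,\eta_j$, so $P_0(T)=T$.  Each $P_j$ is an
additive polynomial, as one sees by induction from
\[
  P_j(T)=P_{j-1}(T)\,P_{j-1}(T+\eta_j)=P_{j-1}(T)^2+P_{j-1}(\eta_j)\,P_{j-1}(T).
\]
Differentiating gives $P_j'=P_{j-1}(\eta_j)\,P_{j-1}'$.  The left-hand side of
\eqref{e.identity} is
\[
  P_r'(T)=\prod_{j=1}^rP_{j-1}(\eta_j),
\]
and \eqref{e.point} applies with $Q_j=P_{j-1}(\eta_j)$.
\end{proof}

\subsection{Interpolation}

\begin{prop*}
Let $d=\binom n2+1$ and $r=n-1$, with $m_j=j$.  Set $v_1=0$ and $v_{j+1}=\eta_j$.
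Then \eqref{e.identity} holds with
\[
  c_i=\prod_{\substack{k<l\\ k,l\neq i}}(v_k+v_l).
\]
\end{prop*}

\begin{proof}
Over the domain $\F_2[\eta_1,\ldots,\eta_r]$, the left-hand side of
\eqref{e.identity} is a polynomial in $T$ of degree less than $n$.  At each of the
$n$ distinct points $T=v_i$, it takes the value $\prod_{k<l}(v_k+v_l)$, so it is
equal to this constant.  Now apply \eqref{e.point}, with
$Q_j=\prod_{k\leq j}(\eta_j+v_k)$.
\end{proof}

\begin{thebibliography}{BCR}

\bibitem[AP]{AP} J.~K. Arason and A. Pfister, \emph{Zur Theorie der quadratischen
Formen \"uber formalreellen K\"orpern}, Math. Z. \textbf{153} (1977), 289--296.

\bibitem[AB]{AB} M. Archita and K.~J. Becher, \emph{Fields where torsion forms
decompose}, preprint (2026), arXiv:2605.13844.

\bibitem[B]{B} K.~J. Becher, \emph{Minimal weakly isotropic forms}, Math. Z.
\textbf{252} (2006), 91--102.

\bibitem[Be]{Be} O. Benoist, \emph{The period-index problem for real surfaces},
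Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{130} (2019), 63--110.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic
Geometry}, Springer, 1998.

\bibitem[Br]{Br} L. Br\"ocker, \emph{Zur Theorie der quadratischen Formen \"uber
formal reellen K\"orpern}, Math. Ann. \textbf{210} (1974), 233--256.

\bibitem[D]{D} L.~E. Dickson, \emph{A fundamental system of invariants of the
general modular linear group with a solution of the form problem}, Trans. Amer.
Math. Soc. \textbf{12} (1911), 75--98.

\bibitem[H]{H} H. Hironaka, \emph{Resolution of singularities of an algebraic
variety over a field of characteristic zero, I, II}, Ann. of Math. \textbf{79}
(1964), 109--326.

\bibitem[K]{K} W. Kucharz, \emph{Invertible ideals in real holomorphy rings},
J. Reine Angew. Math. \textbf{395} (1989), 171--185.

\bibitem[L]{L} T.~Y. Lam, \emph{Introduction to Quadratic Forms over Fields},
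Amer. Math. Soc., 2005.

\bibitem[MS]{MS} J. Milnor and J. Stasheff, \emph{Characteristic Classes},
Princeton Univ. Press, 1974.

\bibitem[Pf]{Pf} A. Pfister, \emph{Quadratische Formen in beliebigen K\"orpern},
Invent. Math. \textbf{1} (1966), 116--132.

\bibitem[Pr]{Pr} A. Prestel, \emph{Lectures on Formally Real Fields}, Lecture Notes
in Math. 1093, Springer, 1984.

\bibitem[S]{S} R.~G. Swan, \emph{$n$-generator ideals in Pr\"ufer domains}, Pacific
J. Math. \textbf{111} (1984), 433--446.

\bibitem[W]{W} E. Witt, \emph{Theorie der quadratischen Formen in beliebigen
K\"orpern}, J. Reine Angew. Math. \textbf{176} (1937), 31--44.

\end{thebibliography}

\end{document}
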